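\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
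\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\mbf}{\boldsymbol{m}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\flatS}{\mathfrak{F}_{Q,>1}(T)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\title[Singularity degree larger than $1$: a short proof]{A short proof of the rectifiability of flat singular points with singularity degree larger than $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis and Skorobogatova proved that the flat singular points of an $m$-dimensional area-minimizing current at which the singularity degree exceeds $1$ form an $(m-2)$-rectifiable set. We give a short proof, in the same generality, which treats all degrees at once. At each such point the current is almost tangent to an anisotropic dilation field, and subtracting these fields bounds the volume of simplices with singular vertices. A maximum principle for Gaussian densities then reduces the theorem to the classical criterion of Marstrand and Mattila.
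\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sigma\subset\R^{m+n}$ be a complete embedded submanifold of class $C^{3,\kappa_0}$, $\kappa_0>0$, and of dimension at least $m+2$. Let $T$ be an $m$-dimensional integral current which minimizes area in a relatively open subset of $\Sigma$. An interior singular point of $T$ is called \emph{flat} if one of its tangent cones is a plane, necessarily with an integer multiplicity $Q\geq2$. Such points exist only if $m\geq 2$. In \cite{DLSk1} De Lellis and Skorobogatova attached to each flat singular point $x$ a number $\Irm(T,x)\in[1,\infty[$, its \emph{singularity degree}, which measures the order of contact between the sheets of $T$. We write $\flatS$ for the set of flat singular points with density $Q$ and $\Irm(T,x)>1$. The purpose of this note is to give a simpler proof of the main result of \cite{DLSk2}.

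\begin{theorem}\label{t:main}
Let $T$ and $\Sigma$ be as above and let $Q\geq2$. Then $\flatS$ is $(m-2)$-rectifiable: up to an $\Hcal^{m-2}$-null set, it is covered by countably many Lipschitz images of $\R^{m-2}$.
\end{theorem}

Together with \cite{DMS}, this theorem yields the rectifiability of the whole interior singular set.

Besides standard measure theory, we use three published results:
\begin{itemize}
\item the estimates of \cite{DS2,DS3,DLSk1} at a \emph{single} flat singular point, which underlie the definition and the basic properties of $\Irm(T,x)$ (Theorem \ref{t:known});
\item Almgren's bound on the zero set of an average-free Dir-minimizer (Theorem \ref{t:zero});
\item the Marstrand--Mattila rectifiability criterion (Theorem \ref{t:MM}).
\end{itemize}
The first two are also the starting point of \cite{DLSk2}. No result proved in \cite{DLSk2} is used.

The proof has two independent parts. In Part \ref{part:thin} we read the almost monotonicity of the frequency $\Ibf$ at $x$ as a statement about the current itself. At scale $r$, $T$ is almost tangent to an ambient vector field which dilates the tangent plane at rate $1$ and its orthogonal complement at rate $\Ibf(r)$. The fields of two points $x,x'$ can be subtracted, whether or not their center manifolds are related. The difference is essentially the translation by $x'-x$ plus a multiple of the normal dilation. We do not estimate this multiple. We treat it as one more unknown, and observe that the fields of this form which preserve a blow-up span at most $m-2$ dimensions. Hence any $m$ nearby points span an almost degenerate simplex, with an error which is square summable over the scales.

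In Part \ref{part:rect} we show that every set with the latter property is rectifiable. The main point is that, for a measure on such a set, the maximum of the Gaussian density is almost monotone in the scale. This gives a packing estimate. Applied to the set, the estimate gives positive lower density. Applied to the gaps of the set, it shows that almost every point sees no gaps at small scales. These two facts are what the Marstrand--Mattila criterion requires.

\subsection{Comparison with earlier works}
The proof in \cite{DLSk2} treats separately the degrees above and below a threshold close to $2$, with new center manifolds in each case. It extends the frequency estimates to nearby centers, differentiates the frequency with respect to the center, and compares frequencies of different points computed on different center manifolds. It concludes with the theorems of Azzam--Tolsa \cite{AT} and De Lellis--Fleschler \cite{DF}. None of these steps is needed here. As in \cite{DLSk2}, we also obtain a decomposition of $\flatS$ into countably many sets of finite upper Minkowski content. Our pieces are different from theirs, and the bound needs no Reifenberg theorem or inductive covering.

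Caldini and Skorobogatova \cite{CS} refined the method of \cite{DLSk2} to get measure bounds without a countable decomposition. Krummel and Wickramasekera \cite{KW3,KW4} gave a different proof of rectifiability in Euclidean space, based on Simon's method \cite{Simon}, which also yields unique tangent functions almost everywhere. We do not recover these finer conclusions.

Several of the ideas below are borrowed. Controlling the flatness of a singular set by the drop of a monotone quantity is the idea of Naber and Valtorta \cite{NV}. It was adapted to the frequency function, by subtracting radial derivatives with different centers, in \cite{DLMSV}. Volumes of simplices are used as a measure of flatness in the theory of Menger curvature \cite{Leger,LW}. The statements of Part \ref{part:rect} are variants, under a pointwise hypothesis, of results in \cite{NV,AT,ENV}, and what we believe to be new there is the proof. The identity \eqref{e:huisken} is the one behind Huisken's monotonicity formula \cite{Huisken}. Gaussian moments were used to study rectifiability by Preiss \cite{Preiss}, and recently, together with the heat semigroup, by Pigati \cite{Pigati}.

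\section{Preliminaries and main results}

\subsection{Center manifolds and frequency function}
Open Euclidean balls are denoted by $\Bbf_r(x)$. Fix $x\in\flatS$. Let $]s_j,t_j]$ be the intervals of flattening at $x$, and let $\Mcal_j$ and $N_j$ be the center manifold and the normal approximation of the rescaled current $T_{x,t_j}$, exactly as in \cite[Section 2]{DS3} and \cite[Section 2]{DLSk1}. Their estimates are expressed through the parameter $\mbf_j$, the larger of $\bar\eps^2t_j^{2-2\delta_2}$ and the excess of $T$ in $\Bbf_{6\sqrt m t_j}(x)$, where $\bar\eps$ and $\delta_2$ are small fixed constants.

Since $\Irm(T,x)>1$, the excess decays like a power of the radius \cite[Proposition 7.2]{DLSk1}. So the intervals of flattening cover some interval $]0,r_0]$, and $\mbf_j\leq Ct_j^\beta$ for some $\beta\in\,]0,1]$. As $t_{j+1}\leq2^{-5}t_j$, it follows that
\begin{equation}\label{e:decay}
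\sum_j\mbf_j^\gamma<\infty\quad\text{for all }\gamma>0,\qquad\qquad \mbf_j\,\frac r{t_j}\leq Cr^\beta\quad\text{for all }r\leq t_j.
\end{equation}

Given $r\leq r_0$, we take the index $j$ with $r\in\,]s_j,t_j]$ and undo the rescaling:
\[
\Mcal:=x+t_j\Mcal_j,\qquad N(y):=t_jN_j\big((y-x)/t_j\big).
\]
The manifold $\Mcal$ is a $C^3$ graph with small slope. Let $o$ be its point lying over $x$, let $\pi:=T_o\Mcal$, and let $P$ and $P^\perp$ be the orthogonal projections onto $\pi$ and $\pi^\perp$. We write $\varrho$ for the geodesic distance from $o$ and $\Bcal_s:=\{\varrho<s\}\subset\Mcal$. The nearest point projection $\pbf$ onto $\Mcal$ is $C^2$ on a tubular neighborhood which contains $\Bbf_r(o)$.

The map $N$ is Lipschitz and $Q$-valued. From now on $N_1(y),\dots,N_Q(y)$ denote its values, which are orthogonal to $T_y\Mcal$. There is a closed set $\Kcal\subset\Mcal$ such that, in $\pbf^{-1}(\Kcal)$, $T$ coincides with the current parametrized by the points $y+N_l(y)$.

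Let $\phi(t):=\min\{1,(2-2t)^+\}$ and $\nu:=\nabla\varrho$. We set
\begin{align*}
\Dbf(r)&:=\int_\Mcal\phi\big(\tfrac\varrho r\big)|DN|^2, &
\Ebf(r)&:=-\frac1r\int_\Mcal\phi'\big(\tfrac\varrho r\big)\sum_lN_l\cdot\partial_\nu N_l,\\
\Hbf(r)&:=-\int_\Mcal\phi'\big(\tfrac\varrho r\big)\frac{|N|^2}\varrho, &
\Gbf(r)&:=-\frac1{r^2}\int_\Mcal\phi'\big(\tfrac\varrho r\big)\,\varrho\,|\partial_\nu N|^2 .
\end{align*}
The quotient $\Ibf(r):=r\Dbf(r)/\Hbf(r)$ is the universal frequency function of \cite[Definition 6.1]{DLSk1}. It may jump at the radii $t_j$.

\subsection{Known estimates at a single point}

\begin{theorem}[\cite{DS2,DS3,DLSk1}]\label{t:known}
For each $x\in\flatS$ there are positive constants $C,\delta,r_0$, depending on $x$, such that the following holds for $r\in\,]0,r_0]$.
\begin{itemize}
\item[(a)] The second fundamental form of $\Mcal$ is bounded by $Cr^{\delta-1}$. For $p\in\spt(T)\cap\Bbf_r(o)$ and $y\in\Bcal_r$,
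\[
|o-x|+|p-\pbf(p)|+\dist(y,\spt(T))+|N(y)|+r\|DN\|_{L^\infty(\Bcal_r)}\leq Cr^{1+\delta}.
\]
\item[(b)] $\Hbf(r)>0$ and
\begin{gather}
\int_{\Bcal_r}\big(|N|^2+r^2|DN|^2\big)\leq Cr\Hbf(r),\label{e:energy}\\
\Hcal^m(\Bcal_r\setminus\Kcal)+\|T\|\big(\pbf^{-1}(\Bcal_r\setminus\Kcal)\big)\leq Cr^{\delta-1}\Hbf(r).\label{e:bad}
\end{gather}
\item[(c)] $\Ibf$ has bounded variation on $]0,r_0]$, $1\leq\Ibf\leq C$, and for a.e.\ $r$
\begin{gather*}
|r\Hbf'-(m-1)\Hbf-2r\Ebf|\leq Cr^\delta\Hbf,\qquad |\Dbf-\Ebf|\leq Cr^\delta\Dbf,\\
|r\Dbf'-(m-2)\Dbf-2r\Gbf|\leq Cr^\delta(\Dbf+r\Dbf').
\end{gather*}
\item[(d)] Identify $\pi$ isometrically with $\R^m$. Every sequence of radii $r\downarrow0$ has a subsequence along which the maps
\[
z\mapsto\big(r^{1-m}\Hbf(r)\big)^{-1/2}N(\exp_o(rz))
\]
are bounded in $W^{1,2}(B_1)$ and converge in $L^2(B_1)$. The limit is a nonzero Dir-minimizer with zero average, homogeneous of degree $\Irm(T,x)$.
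\end{itemize}
\end{theorem}

We indicate where each statement is found. The references work with $T_{x,t_j}$ at the radius $\bar r=r/t_j$. Their error terms carry factors $\mbf_j^a\bar r^{\,b}$ with $a,b>0$, and these are $O(r^\delta)$ by \eqref{e:decay}.

Statement (a) is \cite[Theorem 1.17, Corollary 2.2, Theorem 2.4]{DS2} together with \cite[(Go) and Proposition 2.2(v)]{DS3}. For the bound on $|o-x|$, note that $|o-x|\leq2|x-\pbf(x)|$ because the slope of $\Mcal$ is small. Proposition 2.2(v), at the radius $s=\max\{r,4|o-x|\}$, then gives $|o-x|\leq C\mbf_j^{1/(2m)}(s/t_j)^{\beta_2}s$ with geometric constants $C,\beta_2>0$. Since $\mbf_j$ is small, this forces $s=r$.

Statement (d) is the convergence to a fine blow-up \cite[Section 2.1]{DLSk1} and the homogeneity of fine blow-ups \cite[Theorem 2.10(i)]{DLSk1}. There the radius is adjusted by a factor between $1$ and $2$, and the maps are normalized in $L^2(B_{3/2})$. By homogeneity this only changes the limit by a positive factor. The positivity of $\Hbf$ and \eqref{e:energy} follow from the same convergence.

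For \eqref{e:bad}, consider the Whitney cubes $L$ which meet the projection of $\Bcal_{\bar r}\subset\Mcal_j$. They have size $\ell(L)\leq\bar r$, and by \cite[Theorem 2.4]{DS2} each contributes at most $C\mbf_j^{1+\gamma_2}\ell(L)^{m+2+\gamma_2}$ to the rescaled left-hand side, where $\gamma_2>0$. By \cite[Section 4]{DS3}, the sum of the numbers $\mbf_j\ell(L)^{m+2+\gamma_2/4}$ is at most a constant times the squared $W^{1,2}(\Bcal_{\bar r})$ norm of the normal approximation. Now use \eqref{e:energy}.

In (c), $\Ibf(r)\to\Irm(T,x)$ by \cite[Theorem 2.10]{DLSk1}. The negative variation of $\log(1+\Ibf)$ is at most $C\sum_j\mbf_j^{\gamma_4}$, with $\gamma_4>0$, by \cite[Proposition 6.2]{DLSk1}, and this sum is finite by \eqref{e:decay}. The three inequalities are \cite[Remark 3.4, Proposition 3.5]{DS3}, with the dependence on $\mbf_j$ recorded in \cite[Section 6]{DLSk1}.

\medskip

We will use two consequences of (a) and the area formula, valid for small $r$. First, for a.e.\ $y\in\Kcal\cap\Bcal_r$,
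\begin{equation}\label{e:tangent}
\text{the tangent plane to $T$ at $y+N_l(y)$ is }\{\xi+\partial_\xi N_l(y):\xi\in T_y\Mcal\}.
\end{equation}
Second, for Borel sets $B\subset\Kcal\cap\Bcal_r$ and Borel functions $f\geq0$,
\begin{equation}\label{e:area}
\frac12\int_{\pbf^{-1}(B)}f\,d\|T\|\leq\int_B\sum_lf(y+N_l(y))\,dy\leq2\int_{\pbf^{-1}(B)}f\,d\|T\|.
\end{equation}
We also need the following result of Almgren.

\begin{theorem}[{\cite[Theorem 3.9, Proposition 3.22]{DS1}}]\label{t:zero}
A nonzero $Q$-valued Dir-minimizer $u$ on $B_1\subset\R^m$ with zero average is continuous, and $\{|u|=0\}$ has Hausdorff dimension at most $m-2$.
\end{theorem}

\subsection{Main reduction}
Fix integers $0\leq k<d$. For $x_0,\dots,x_{k+1}\in\R^d$ let
\[
\Delta(x_0,\dots,x_{k+1}):=|(x_1-x_0)\wedge\dots\wedge(x_{k+1}-x_0)|.
\]
This is $(k+1)!$ times the volume of the simplex with these vertices, so it is symmetric. The wedge product is affine in each of the $k+2$ points.

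\begin{definition}\label{d:thin}
A bounded set $E\subset\R^d$ is \emph{$\eps$-thin} if there are \emph{weights} $a_j:E\to[0,\infty[$, $j\in\mathbb Z$, such that $\sum_ja_j(x)\leq\eps$ for every $x\in E$ and
\begin{equation}\label{e:thin}
\Delta(x_0,\dots,x_{k+1})^2\leq2^{-j(2k+2)}\sum_{i=0}^{k+1}a_j(x_i)
\end{equation}
whenever $x_0,\dots,x_{k+1}\in E$ and $\diam\{x_0,\dots,x_{k+1}\}<2^{-j}$.
\end{definition}

No measurability is required, and subsets of $\eps$-thin sets are $\eps$-thin. Theorem \ref{t:main} follows at once from the next two statements.

\begin{theorem}\label{t:thin}
Let $k=m-2$ and $d=m+n$. For every $\eps>0$, $\flatS$ is a countable union of $\eps$-thin sets.
\end{theorem}

\begin{theorem}\label{t:criterion}
There are positive constants $\eps_1(d)$ and $C(d)$ with the following properties.
\begin{itemize}
\item[(i)] If $E$ is an $\eps_1$-thin subset of a ball of radius $R$, then $\Hcal^k(E)\leq CR^k$ and $|\Bbf_r(E)|\leq CR^kr^{d-k}$ for all $r\leq R$.
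\item[(ii)] If $S\subset\R^d$ is a countable union of $\eps$-thin sets for every $\eps>0$, then $S$ is $k$-rectifiable.
\end{itemize}
\end{theorem}

\part{Thinness of the set of flat singular points}\label{part:thin}

In Sections \ref{s:radial} and \ref{s:splitting} the point $x\in\flatS$ is fixed. Constants may depend on it, and we decrease $r_0$ when necessary.

\section{Radial variations}\label{s:radial}

For a vector field $X$, let $X^{\perp_T}$ be its component orthogonal to the approximate tangent plane of $T$. Let $\Abf:=\{p:\frac6{10}r<|p-x|<\frac9{10}r\}$.

\begin{proposition}\label{p:field}
There is a function $W\geq0$ with $\int_0^{r_0}W(r)\frac{dr}r<\infty$ and, for each $r\leq r_0$, a $C^1$ vector field $X$ on $\Bbf_r(o)$ such that
\begin{gather}
X(o)=0,\qquad |DX-P-\Ibf(r)P^\perp|\leq Cr^\delta,\label{e:DX}\\
\int_\Abf|X^{\perp_T}|^2\,d\|T\|\leq W(r)\,r\Hbf(r).\label{e:almost-tangent}
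\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{p:field}}
Let $Z:=\varrho\nabla\varrho$ and
\[
w(r):=-\frac1{\Hbf(r)}\int_\Mcal\phi'\big(\tfrac\varrho r\big)\frac1\varrho\sum_l|\partial_ZN_l-\Ibf(r)N_l|^2=\frac{r^2\Gbf-2r\Ibf\Ebf+\Ibf^2\Hbf}{\Hbf}.
\]
By Theorem \ref{t:known}(c), for a.e.\ $r$ we have $r\Ebf/\Hbf=\Ibf+O(r^\delta)$, and thus $r^2\Gbf/\Hbf=w+\Ibf^2+O(r^\delta)$. The other two inequalities in (c) become
\[
\frac{r\Hbf'}\Hbf\leq m-1+2\Ibf+Cr^\delta,\qquad(1+Cr^\delta)\frac{r^2\Dbf'}\Hbf\geq(m-2)\Ibf+2\Ibf^2+2w-Cr^\delta.
\]
Hence, for a.e.\ small $r$,
\[
r\Ibf'=\Ibf+\frac{r^2\Dbf'}\Hbf-\Ibf\,\frac{r\Hbf'}\Hbf\geq w-Cr^\delta .
\]
Since $\Ibf$ has bounded variation, $\int_0^{r_0}w(r)\frac{dr}r<\infty$.

Now define
\[
X(p):=Z(\pbf(p))+\Ibf(r)\,(p-\pbf(p)).
\]
The curvature bound in (a) gives $D\pbf=P+O(r^\delta)$ on $\Bbf_r(o)$. By Hessian comparison for $\varrho^2/2$, it also gives $\partial_\xi Z=\xi+O(r^\delta|\xi|)$ for $\xi$ tangent to $\Bcal_{3r}$. This proves \eqref{e:DX}, and in particular $|X|\leq Cr$.

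By (a), $\pbf$ maps $\Abf\cap\spt(T)$ into $\Bcal_r\setminus\Bcal_{r/2}$, where $-\phi'(\varrho/r)/\varrho\geq2/r$. At a point $y+N_l(y)$ with $y\in\Kcal$ we have $X=Z+\Ibf(r)N_l$, while $Z+\partial_ZN_l$ is tangent to $T$ by \eqref{e:tangent}. So $|X^{\perp_T}|\leq|\partial_ZN_l-\Ibf(r)N_l|$ there. Using \eqref{e:area} over $\Kcal$ and \eqref{e:bad} over its complement, we get \eqref{e:almost-tangent} with $W:=C(w+r^\delta)$. \qed

\section{Quantitative splitting}\label{s:splitting}

We measure the separation of the sheets by a scalar function on $\Mcal$. Set
\[
N_l^\circ:=N_l-\frac1Q\sum_hN_h,\qquad g:=\Big(\sum_l|N_l^\circ|^2\Big)^{1/2},\qquad\Acal:=\Bcal_{8r/10}\setminus\Bcal_{7r/10}.
\]
Since $g$ is a $1$-Lipschitz function of $N$, it is Lipschitz, with $g\leq|N|$ and $|\nabla g|\leq|DN|$.

\begin{lemma}\label{l:splitting}
For each $r\leq r_0$ there is an $(m-2)$-dimensional linear subspace $V\subset\pi$ such that
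\[
\Hbf(r)\dist(v,V)^2\leq Cr\int_\Acal|v\cdot\nabla g-\lambda g|^2\qquad\text{for all $v\in\pi$ and $\lambda\in\R$.}
\]
\end{lemma}

\begin{proof}
Consider on $\pi\times\R$ the quadratic form
\[
q_r(v,\lambda):=\frac1{r\Hbf(r)}\int_\Acal|r\,v\cdot\nabla g-\lambda g|^2 .
\]
We claim that its $(m-1)$-th smallest eigenvalue is at least some $c>0$ for all small $r$. If so, $q_r\geq c\dist(\cdot,\tilde V)^2$, where $\tilde V$ is spanned by the first $m-2$ eigenvectors. It then suffices to choose $V$ containing the projection of $\tilde V$ to $\pi$, and to evaluate $q_r$ at $(v/r,\lambda)$.

If the claim fails, there are radii $r\downarrow0$ and $(m-1)$-dimensional subspaces of $\pi\times\R\cong\R^{m+1}$ on whose unit spheres $q_r$ tends to $0$ uniformly. Along a subsequence these subspaces converge to a subspace $S$, and Theorem \ref{t:known}(d) gives a limit $u$, homogeneous of degree $\alpha>1$. As $u$ has zero average, the corresponding rescalings of $g$ converge to $|u|$, strongly in $L^2$ and weakly in $W^{1,2}$. By (a), the differentials of the exponential maps are within $O(r^\delta)$ of the inclusion of $\pi$. Lower semicontinuity therefore gives
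\[
\partial_v|u|=\lambda|u|\quad\text{a.e.\ in $B_{8/10}\setminus B_{7/10}$, for all $(v,\lambda)\in S$.}
\]
The two sides are homogeneous of the different degrees $\alpha-1$ and $\alpha$, so both vanish a.e.\ in $B_1$. As $u$ is nonzero, $\lambda=0$. Thus $S$ is a hyperplane of $\R^m$ along which $|u|$ is invariant. Since $|u|(0)=0$, $|u|$ vanishes on $S\cap B_1$, contradicting Theorem \ref{t:zero}.
\end{proof}

\section{Flatness control}

We now let the point vary, and write $W(x,r)$ for the function of Proposition \ref{p:field}. For $K\in\mathbb N$, let $\Sbf_K$ be the set of $x\in\flatS$ for which Theorem \ref{t:known}, Proposition \ref{p:field} and Lemma \ref{l:splitting} hold with $C=K$ and $\delta=r_0=1/K$. These sets exhaust $\flatS$. In this section $\delta=1/K$, and constants depend only on $K,m,n,Q$.

\begin{proposition}\label{p:simplex}
There are $C,r_K>0$ such that, if $r\leq r_K$ and the points $x_0,\dots,x_{m-1}\in\Sbf_K$ have mutual distances at most $r/100$, then
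\[
\Delta(x_0,\dots,x_{m-1})^2\leq Cr^{2m-2}\sum_{i=0}^{m-1}\big(W(x_i,r)+r^\delta\big).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:simplex}}
Let $\pi_i,P_i,X_i,\Abf_i,\Hbf_i,\Ibf_i$ be the objects attached to $x_i$ at the scale $r$. Since $\Delta$ is symmetric, we may assume that
\begin{equation}\label{e:largest}
\Hbf_0\geq\Hbf_i\qquad\text{for all $i$.}
\end{equation}
The symbols $\Mcal,N,\Kcal,g,\Acal,V$ will refer to $x_0$. Fix $i\geq1$.

\medskip
\emph{Step 1: The difference of two fields.}
By Theorem \ref{t:known}(a) at $x_i$, the disk $(x_i+\pi_i)\cap\Bbf_{r/2}(x_i)$ lies within $Cr^{1+\delta}$ of $\spt(T)$. By the same statement at $x_0$, it then lies within $Cr^{1+\delta}$ of $x_0+\pi_0$. Hence
\begin{equation}\label{e:planes}
|P_i-P_0|\leq Cr^\delta,\qquad|P_0^\perp(x_i-x_0)|\leq Cr^{1+\delta}.
\end{equation}
Set $Y:=X_0-X_i$, $v:=P_0(x_i-x_0)$ and $\lambda:=\Ibf_0-\Ibf_i$, so that $|v|\leq r$ and $|\lambda|\leq K$. By \eqref{e:DX} and \eqref{e:planes}, on $\Bbf_{9r/10}(x_0)$ we have
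\begin{equation}\label{e:Y}
DY=\lambda P_0^\perp+O(r^\delta),\qquad Y(p)=v+\lambda P_0^\perp(p-x_0)+O(r^{1+\delta}).
\end{equation}
By \eqref{e:almost-tangent} and \eqref{e:largest},
\begin{equation}\label{e:Yperp}
\int_{\Abf_0\cap\Abf_i}|Y^{\perp_T}|^2\,d\|T\|\leq2\big(W(x_0,r)+W(x_i,r)\big)\,r\Hbf_0 .
\end{equation}

\emph{Step 2: Its effect on the separation.}
For $y\in\Acal$ the points $p_l:=y+N_l(y)$ belong to $\Abf_0\cap\Abf_i$ if $r_K$ is small. We claim that, for a.e.\ $y\in\Acal\cap\Kcal$,
\begin{equation}\label{e:pointwise}
|v\cdot\nabla g-\lambda g|\leq C\sum_l|Y^{\perp_T}(p_l)|+Cr^\delta\big(|N|+r|DN|\big).
\end{equation}
Since $\nabla g=0$ a.e.\ on $\{g=0\}$, we may assume that $g(y)>0$. By \eqref{e:tangent} there are $\xi_l\in T_y\Mcal$, with $|\xi_l|\leq Cr$, such that
\[
Y(p_l)=\xi_l+\partial_{\xi_l}N_l+Y^{\perp_T}(p_l).
\]
Let $\bar v$ be the projection of $v$ to $T_y\Mcal$. By \eqref{e:Y} and (a), $Y(p_l)=\bar v+O(r^{1+\delta})$ and $|DN|\leq Cr^\delta$. Therefore
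\[
|\xi_l-\bar v|\leq|Y^{\perp_T}(p_l)|+Cr^{1+\delta}.
\]
Next we integrate $DY$ along the segment from $y$ to $p_l$. Since $|P_0N_l|\leq Cr^\delta|N_l|$, this gives
\[
Y(p_l)=Y(y)+\lambda N_l+O(r^\delta|N_l|).
\]
The last three formulas imply
\[
\partial_{\bar v}N_l-\lambda N_l=Y(y)-\xi_l+e_l,
\]
where $|e_l|$ is bounded by the right-hand side of \eqref{e:pointwise}. Take the scalar product with $N_l^\circ$ and sum over $l$. The term $Y(y)$ disappears because $\sum_lN_l^\circ=0$, and the terms $\xi_l$ disappear because $N_l^\circ\perp T_y\Mcal$. What remains is $g\,(v\cdot\nabla g-\lambda g)=\sum_lN_l^\circ\cdot e_l$, which proves \eqref{e:pointwise}.

\medskip
\emph{Step 3: Conclusion.}
We square \eqref{e:pointwise} and integrate it, using \eqref{e:area}, \eqref{e:Yperp} and \eqref{e:energy}. On $\Acal\setminus\Kcal$ we use instead $|v\cdot\nabla g-\lambda g|\leq Cr$ and \eqref{e:bad}. The result is
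\[
\int_\Acal|v\cdot\nabla g-\lambda g|^2\leq C\big(W(x_0,r)+W(x_i,r)+r^\delta\big)\,r\Hbf_0 .
\]
By Lemma \ref{l:splitting} and \eqref{e:planes},
\[
\dist(x_i-x_0,V)^2\leq Cr^2\big(W(x_0,r)+W(x_i,r)+r^\delta\big).
\]
The space $V$ does not depend on $i$ and has dimension $m-2$, so the projections to $V$ of the $m-1$ vectors $x_i-x_0$ have zero wedge product. Replacing these vectors by their projections one at a time, we obtain $\Delta(x_0,\dots,x_{m-1})\leq r^{m-2}\sum_i\dist(x_i-x_0,V)$. \qed

\subsection{Proof of Theorem \ref{t:thin}}
For $x\in\Sbf_K$ and $200\cdot2^{-j}\leq r_K$, set
\[
a_j(x):=C\int_{100\cdot2^{-j}}^{200\cdot2^{-j}}\big(W(x,r)+r^\delta\big)\frac{dr}r .
\]
If $C$ is large, averaging Proposition \ref{p:simplex} over $r$ gives \eqref{e:thin} for these $j$. Moreover $\sum_ja_j(x)<\infty$. So $\Sbf_K$ is the union, over large $J$, of the sets where $\sum_{j\geq J}a_j\leq\eps/2$. Split each of these into countably many sets $E$ of diameter at most $\sqrt\eps\,2^{-J}$. For $j<J$, redefine $a_j:=\eps\,4^{j-J}$ on $E$. These weights add up to $\eps/3$. They satisfy \eqref{e:thin}, because $\Delta\leq2^{-jk}\diam E$ for points of $E$ with mutual distances below $2^{-j}$. Hence $E$ is $\eps$-thin. \qed

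\part{Rectifiability of thin sets}\label{part:rect}

In this part constants depend only on $d$, unless otherwise indicated. If $k=0$ and $\eps<1/8$, an $\eps$-thin set has at most one point: otherwise apply \eqref{e:thin} with $2^{-j-1}\leq|x_1-x_0|<2^{-j}$. So we assume $k\geq1$.

We record two elementary inequalities for $(k+2)$-tuples $(x_i)$ and $(y_i)$, each of diameter at most $D$. By multilinearity,
\begin{equation}\label{e:perturb}
\Delta(y_0,\dots,y_{k+1})\leq\Delta(x_0,\dots,x_{k+1})+CD^k\sum_i|y_i-x_i|.
\end{equation}
If the $x_i$ belong to an $\eps$-thin set, then \eqref{e:thin} gives
\begin{equation}\label{e:crude}
\Delta(x_0,\dots,x_{k+1})\leq C\sqrt\eps\,D^{k+1}.
\end{equation}

\section{Gaussian densities and Minkowski content bound}

Given a finite measure $\mu$ with compact support, define
\[
\Gamma_t(z):=t^{-k/2}e^{-|z|^2/(2t)},\qquad U(y,t):=\int\Gamma_t(y-x)\,d\mu(x),\qquad M(t):=\max_{y\in\R^d}U(y,t).
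\]

\begin{proposition}\label{p:gauss}
There is $\eps_0(d)>0$ such that, if $\spt(\mu)$ is $\eps_0$-thin with Borel weights, then $M(t)\leq\frac43M(s)$ whenever $0<s<t$.
\end{proposition}

\begin{corollary}\label{c:packing}
There is $\eps_1(d)>0$ with the following property. If the balls $\Bbf_{s_i}(x_i)$ are pairwise disjoint, $s_i\leq R$, and the centers form an $\eps_1$-thin subset of a ball of radius $R$, then $\sum_is_i^k\leq CR^k$.
\end{corollary}

By the corollary, an $r$-separated subset of the set $E$ in Theorem \ref{t:criterion}(i) has at most $C(R/r)^k$ points. So $E$ is covered by that many balls of radius $r$, which proves Theorem \ref{t:criterion}(i).

\subsection{Proof of Proposition \ref{p:gauss}}
We may assume that $\mu\neq0$.

\medskip
\emph{Step 1: A corrected density.}
Let
\[
b(x,t):=\sum_j\min\big\{2^j\sqrt t,\,(2^j\sqrt t)^{-1}\big\}\,a_j(x).
\]
This function is bounded and continuous in $t$, and $\int_0^\infty b(x,t)\frac{dt}t\leq4\eps_0$. For a constant $\Lambda(d)$ to be chosen in Step 3, set
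\[
\Psi(y,t):=\Lambda\int_0^t\!\!\int b(x,s)\,\Gamma_{t+s}(y-x)\,d\mu(x)\frac{ds}s,\qquad f:=U-\Psi .
\]
The semigroup property of Gaussians gives $M(2t)\leq2^{d/2}M(t)$, and $\Gamma_{t+s}\leq2^{d/2}\Gamma_{2t}$ for $s\leq t$. With $\eps_0:=2^{-d-4}/\Lambda$ we thus have $0\leq\Psi\leq M(t)/4$, and so
\[
\tfrac34M(t)\leq\max_yf(y,t)\leq M(t).
\]
It suffices to show that $\max_yf(y,t)$ is nonincreasing. The function $f$ is $C^1$, is smooth in $y$, and tends to $0$ as $|y|\to\infty$, locally uniformly in $t>0$. Its maximum is therefore locally Lipschitz in $t$, and we only need to check that $\partial_tf(y,t)\leq0$ when $y$ is a maximum point of $f(\cdot,t)$. Fix such a pair $(y,t)$. There we have
\begin{equation}\label{e:max}
\nabla U=\nabla\Psi,\qquad D^2f\leq0,\qquad\tfrac34U\leq f\leq U,\qquad U(y,2t)\leq CU(y,t).
\end{equation}

\emph{Step 2: Covariance estimate.}
Consider the probability measure $d\omega(x):=U^{-1}\Gamma_t(y-x)\,d\mu(x)$. Let $t\lambda_1\geq\dots\geq t\lambda_d\geq0$ be the eigenvalues of its covariance matrix. We claim that
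\begin{equation}\label{e:cov}
U\lambda_1\cdots\lambda_{k+1}\leq CB,\qquad\text{where }B:=\int b(x,t)\,\Gamma_{2t}(y-x)\,d\mu(x).
\end{equation}
Let $\psi_0:=1$, and let $\psi_1,\dots,\psi_{k+1}$ be the coordinates along the first $k+1$ eigenvectors, with origin at the barycenter of $\omega$. These functions are orthogonal in $L^2(\omega)$, and $|\det(\psi_h(x_i))|\leq\Delta(x_0,\dots,x_{k+1})$. Expanding the square of the determinant, we get
\[
(k+2)!\;t^{k+1}\lambda_1\cdots\lambda_{k+1}=\int\det(\psi_h(x_i))^2\,d\omega^{\otimes(k+2)}\leq\int\Delta^2\,d\omega^{\otimes(k+2)}.
\]
Let $\zeta(x):=1+|x-y|/\sqrt t$. Given $x_0,\dots,x_{k+1}\in\spt(\mu)$, put $D:=2\sqrt t\prod_h\zeta(x_h)$ and choose $j$ with $D<2^{-j}\leq2D$. Then \eqref{e:thin} applies, and $a_j\leq(2^j\sqrt t)^{-1}b(\cdot,t)$. Hence
\[
\Delta(x_0,\dots,x_{k+1})^2\leq Ct^{k+1}\prod_h\zeta(x_h)^{2k+3}\sum_ib(x_i,t).
\]
Since $\zeta(x)^{2k+3}\,\Gamma_t(y-x)\leq C\Gamma_{2t}(y-x)$, integration gives
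\[
\lambda_1\cdots\lambda_{k+1}\leq C\,U(y,t)^{-k-2}\,U(y,2t)^{k+1}B .
\]
Now \eqref{e:cov} follows from \eqref{e:max}, with a constant independent of $\Lambda$.

\medskip
\emph{Step 3: The maximum principle.}
Let $h\in\{k-1,k\}$ and let $V$ be the span of the first $h$ eigenvectors. Write $\nabla^\perp$ for the component of the gradient orthogonal to $V$, and let $\Lcal:=2\partial_t-\tr_VD^2$. A direct computation gives
\begin{equation}\label{e:huisken}
\Lcal\Gamma_t=\frac{|\nabla^\perp\Gamma_t|^2}{\Gamma_t}-\frac{k-h}t\,\Gamma_t=\Big(\frac{\dist(z,V)^2}{t^2}-\frac{k-h}t\Big)\Gamma_t .
\end{equation}
The barycenter of $\omega$ is $y+t\nabla U/U$. So the second form of \eqref{e:huisken} gives, at $(y,t)$,
\[
\Lcal U=\frac{|\nabla^\perp U|^2}U+\frac Ut\sum_{i>h}\lambda_i-\frac{k-h}t\,U .
\]
The first form, applied to $\Gamma_{t+s}$, together with the Cauchy--Schwarz inequality and $\Psi\leq U$, gives
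\[
\Lcal\Psi\geq\frac{|\nabla^\perp\Psi|^2}U+\frac{2\Lambda B}t-\frac{k-h}t\,\Psi .
\]
We subtract. By \eqref{e:max} the gradient terms cancel, and
\[
2t\,\partial_tf\leq t\Lcal f\leq U\sum_{i>h}\lambda_i-(k-h)f-2\Lambda B .
\]
If $\lambda_k\leq\frac1{2d}$, choose $h=k-1$. The right-hand side is then at most $\frac12U-\frac34U<0$. Otherwise choose $h=k$. In this case \eqref{e:cov} gives $U\sum_{i>k}\lambda_i\leq d(2d)^kCB$, so the right-hand side is nonpositive once $\Lambda(d)$ is large enough. \qed

\subsection{Proof of Corollary \ref{c:packing}}
We may assume that the family is finite. Let $\theta\in\,]0,\frac12]$, and let $D_i$ be any closed $k$-dimensional disk with center $x_i$ and radius $\theta s_i$. We show that $\bigcup_iD_i$ is thin.

Take $k+2$ of its points, with mutual distances below $2^{-j}$. If they lie in one disk, then $\Delta=0$. Otherwise, note that for $y\in D_i$, $y'\in D_{i'}$ and $i\neq i'$,
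\[
2|y-y'|\geq|x_i-x_{i'}|\geq s_i+s_{i'} .
\]
So the radii $s_i$ involved, and the distances between the corresponding centers, are all smaller than $2^{1-j}$. By \eqref{e:perturb}, the inequality \eqref{e:thin} holds with the weights
\[
a_j'(y):=Ca_{j-1}(x_i)+C\theta^2(2^js_i)^2\,\mathbf 1_{\{2^js_i\leq2\}},\qquad y\in D_i .
\]
Their sum over $j$ is at most $C(\eps_1+\theta^2)$. We fix $\eps_1$ and $\theta$ so that this is at most $\eps_0$.

Let $\mu$ be the restriction of $\Hcal^k$ to $\bigcup_iD_i$. The disks are compact, disjoint and finitely many, so $\limsup_{s\downarrow0}M(s)\leq(2\pi)^{k/2}$. They lie in a ball of radius $2R$, so Proposition \ref{p:gauss} yields
\[
\theta^k\sum_is_i^k\leq C\mu(\R^d)\leq CR^kM(R^2)\leq CR^k .
\]
This proves the corollary. \qed

\section{Rectifiability}

We will check the hypothesis of the following classical criterion.

\begin{theorem}[Marstrand--Mattila, {\cite[Theorem 16.2]{Mattila}}]\label{t:MM}
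Let $G\subset\R^d$ be a Borel set with $\Hcal^k(G)<\infty$. Suppose that for $\Hcal^k$-a.e.\ $x\in G$ and every $\eta>0$ there is $c>0$ such that, for every sufficiently small $r$, some affine $k$-plane $\Pi\ni x$ satisfies
\begin{gather}
\Hcal^k(G\cap\Bbf_{\eta r}(y))\geq cr^k\qquad\text{for all }y\in\Pi\cap\Bbf_r(x),\label{e:MM1}\\
\Hcal^k\big(\{z\in G\cap\Bbf_r(x):\dist(z,\Pi)>\eta r\}\big)<\eta r^k.\label{e:MM2}
\end{gather}
Then $G$ is $k$-rectifiable.
\end{theorem}

The plane may depend on $r$. The next two lemmas both follow from Corollary \ref{c:packing}.

\begin{lemma}\label{l:density}
There is $c_0(d)>0$ such that every $\eps_1$-thin Borel set $F$ satisfies
\[
\liminf_{r\downarrow0}r^{-k}\Hcal^k(F\cap\Bbf_r(x))>c_0\qquad\text{for $\Hcal^k$-a.e.\ $x\in F$.}
\]
\end{lemma}

\begin{lemma}\label{l:gaps}
For each $L\geq1$ there is $\eps_2(d,L)>0$ with the following property. Let $F$ be compact and $\eps_2$-thin. Then, for $\Hcal^k$-a.e.\ $x\in F$ and all $r$ smaller than some $r_x>0$, we have $\dist(y,F)<r/L$ for every $y\in\Bbf_r(x)$ of the form
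\begin{equation}\label{e:combination}
y=\sum_{h=0}^k\tau_hz_h,\qquad\sum_h\tau_h=1,\qquad\sum_h|\tau_h|\leq L,
\end{equation}
with $z_0,\dots,z_k\in F\cap\Bbf_r(x)$.
\end{lemma}

\subsection{Proof of Lemma \ref{l:density}}
We know that $\Hcal^k(F)<\infty$. Let $F'\subset F$ be the Borel set where the inequality fails, and let $\Bbf$ be any ball, of radius $R$. By Vitali's covering theorem for Radon measures, almost all of $F'\cap\Bbf$ is covered by disjoint closed balls centered in $F'\cap\Bbf$, with radii $s_i\leq R$, in which $F$ has measure at most $2c_0s_i^k$. Corollary \ref{c:packing} gives $\Hcal^k(F'\cap\Bbf)\leq Cc_0R^k$. On the other hand, $F'$ has upper density at least $2^{-k}$ at almost all of its points \cite[Theorem 6.2]{Mattila}. If $c_0$ is small, $F'$ must be a null set. \qed

\subsection{Proof of Lemma \ref{l:gaps}}
Let $s(y):=\dist(y,F)$. Call a point $y\notin F$ a \emph{gap} if it has the form \eqref{e:combination} with $z_h\in F$ and $|z_h-y|\leq2Ls(y)$. The gaps form a bounded set. Let $\mathscr G$ be a maximal set of gaps for which the balls $\Bbf_{s(y)/4}(y)$ are pairwise disjoint. For each $y\in\mathscr G$ fix a nearest point $\hat y\in F$.

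We show that $\mathscr G$ is thin. Take distinct $y_0,\dots,y_{k+1}\in\mathscr G$ with mutual distances below $2^{-j}$, and set $q:=2^{j(k+1)}\Delta(y_0,\dots,y_{k+1})$. By disjointness, $2^js(y_i)\leq4$. We bound $q$ in two ways.
\begin{itemize}
\item The points of $F$ used to represent the $y_i$ have mutual distances at most $17L\,2^{-j}$. The wedge product is affine in each point, so \eqref{e:combination} and \eqref{e:crude} give $q^2\leq C(L)\eps_2$.
\item The points $\hat y_i$ have mutual distances below $2^{4-j}$. So \eqref{e:perturb} and \eqref{e:thin} give $q^2\leq C\sum_ia_{j-4}(\hat y_i)+C\sum_i(2^js(y_i))^2$.
\end{itemize}
Since $\min\{A,B\}\leq\sqrt{AB}$, it follows that \eqref{e:thin} holds on $\mathscr G$ with the weights
\[
a_j'(y):=Ca_{j-4}(\hat y)+C(L)\sqrt{\eps_2}\;2^js(y)\,\mathbf 1_{\{2^js(y)\leq4\}} .
\]
Their sum is at most $C\eps_2+C(L)\sqrt{\eps_2}$, which is below $\eps_1$ if $\eps_2$ is small. By Corollary \ref{c:packing}, $\sum_{y\in\mathscr G}s(y)^k<\infty$. Consequently $\Hcal^k$-a.e.\ point lies in only finitely many of the balls $\Bbf_{4Ls(y)}(y)$, $y\in\mathscr G$.

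Suppose now that the conclusion fails for some $x\in F$, some radius $r$ and some $y$. Then $r/L\leq s(y)\leq r$, so $y$ is a gap. By maximality there is $y'\in\mathscr G$ with $|y-y'|<(s(y)+s(y'))/4$. As $s$ is $1$-Lipschitz, $s(y)/2\leq s(y')\leq2s(y)$. Thus $s(y')\leq2r$ and $|x-y'|<2r\leq4Ls(y')$. If this happens for arbitrarily small $r$, then $x$ lies in infinitely many of the above balls. \qed

\subsection{Proof of Theorem \ref{t:criterion}(ii)}
The closure of an $\eps$-thin set $E$ is $\eps$-thin. Indeed, for each $x\in\overline E$ choose a sequence in $E$ tending to $x$ along which every $a_j$ converges, and take the limits as weights at $x$. The inequality \eqref{e:thin} passes to the limit, and Fatou's lemma bounds the sum of the weights.

For each $h\in\mathbb N$, we can thus cover $S$ by countably many compact $\frac1h$-thin sets. Intersecting these unions over $h$, we obtain a Borel set $G\supset S$ which, for every $\eps>0$, is a countable union of $\eps$-thin Borel sets. It suffices to prove that $G$ is rectifiable. Working on one piece at a time, we may assume that $G$ is $\eps_1$-thin, so that $\Hcal^k(G)<\infty$.

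It is enough to verify the hypothesis of Theorem \ref{t:MM} almost everywhere for each fixed rational $\eta\in\,]0,1[$. We will choose $L\geq2/\eta$ large and then $\eps\leq\eps_2(d,L)$ small, depending only on $d$ and $\eta$. By Lemma \ref{l:density} and inner regularity, almost all of $G$ is covered by countably many compact $\eps$-thin sets $F\subset G$, each with a radius $r_F>0$ such that
\begin{equation}\label{e:lower}
\Hcal^k(G\cap\Bbf_r(z))\geq c_0r^k\qquad\text{for all $z\in F$ and $r\leq r_F$.}
\end{equation}
Fix such an $F$. At almost every $x\in F$ the conclusions of Lemmas \ref{l:density} and \ref{l:gaps} hold for $F$, and $G\setminus F$ has density zero \cite[Theorem 6.2]{Mattila}. Fix such an $x$ and let $r$ be small.

We have $\Hcal^k(F\cap\Bbf_r(x))\geq c_0r^k$. The part of $\Bbf_r(x)$ within distance $\sigma r$ of an affine space of dimension less than $k$ is covered by $C\sigma^{1-k}$ balls of radius $\sigma r$. By Theorem \ref{t:criterion}(i), it meets $F$ in measure at most $C\sigma r^k$. So, for a small $\sigma(d)>0$, we can choose successively $z_0=x,z_1,\dots,z_k\in F\cap\Bbf_r(x)$, each at distance at least $\sigma r$ from the affine span of the previous ones. Let $\Pi$ be the $k$-plane through these points.

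Every $y\in\Pi\cap\Bbf_r(x)$ has the form \eqref{e:combination}, provided $L$ exceeds a constant depending on $\sigma$ and $d$. By Lemma \ref{l:gaps} there is $z\in F$ with $|z-y|<\eta r/2$. Then \eqref{e:lower} gives \eqref{e:MM1} with $c=c_0(\eta/2)^k$.

Finally, for $z\in F\cap\Bbf_r(x)$, \eqref{e:crude} gives
\[
(\sigma r)^k\dist(z,\Pi)\leq\Delta(z_0,\dots,z_k,z)\leq C\sqrt\eps\,r^{k+1}.
\]
If $\eps$ is small, then $\dist(z,\Pi)\leq\eta r$. As $G\setminus F$ has density zero at $x$, \eqref{e:MM2} follows. By Theorem \ref{t:MM}, $G$ is $k$-rectifiable. This proves Theorem \ref{t:criterion}, and with it Theorem \ref{t:main}. \qed

\end{document}
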